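\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title[Profiles and scattering on $\R\times\Hp^d$]{Short proofs of the profile decomposition and of scattering for waves on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, independent proofs of two theorems of Lawrie, Oh and Shahshahani. The first is the linear profile decomposition for waves on $\Hp^d$ with a potential. We obtain it from Rellich's theorem, an elementary refined Sobolev inequality and one orthogonality lemma.

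The second is global well-posedness and scattering for the defocusing quintic wave equation on $\Hp^3$ with a repulsive potential. We prove it by a direct estimate, in which the center of the Morawetz multiplier is averaged against the energy density at one fixed time. The argument uses no profiles, no induction on energy and no Euclidean scattering theorem. It bounds the scattering norm by $\exp(C(1+\E)^9)$, where $\E$ is the energy.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proofs of the main results of Lawrie, Oh and Shahshahani \cite{LOS} on waves in the hyperbolic space $\Hp^d$. These are a linear profile decomposition and a large data scattering theorem. In \cite{LOS} the second is deduced from the first and from the large data theory on $\R^3$. Here neither proof uses the other. Apart from textbook facts, the only results we quote are the dispersive and Strichartz estimates for the free equation (Proposition~\ref{p:free}).

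\subsection{Linear theory}
Let $d\ge3$ and consider
\begin{equation}\label{lin}
u_{tt}-\Delta u+Vu=0\quad\text{on }\R\times\Hp^d,
\end{equation}
with energy $E_V(\vec u)=\frac12\int(u_t^2+|\nabla u|^2+Vu^2)$, where $\vec u=(u,u_t)$. We assume that $V$ decays exponentially, that the energy is positive, and that \eqref{lin} obeys Strichartz estimates; see \eqref{V1}--\eqref{V2}.

\begin{thm}[{\cite[Theorem 1.1]{LOS}; stated in full as Theorem~\ref{t:BG}}]\label{t:lin}
Every sequence of solutions of \eqref{lin} with bounded energy has a subsequence of the form
\[
\vec u_n=\sum_{j<J}\vec U^j_n+\vec w^J_n ,
\]
where $\vec U_n^j$ is generated by one fixed profile, placed at a time $t_{n,j}$, a point $x_{n,j}$ and a length scale $1/\la_{n,j}\le1$. The parameters of distinct profiles diverge from each other, the energy decouples as $n\to\infty$, and
\[
\lim_{J\to\infty}\limsup_{n\to\infty}\|w_n^J\|_{L^p_tL^q_x}=0
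\]
for each Strichartz norm of the energy space with $p,q>2$.
\end{thm}

We measure concentration by $L^2$ norms on balls, so no Littlewood--Paley theory is needed. Weak limits of rescaled waves solve the limiting equation, and this replaces the approximation by Euclidean waves and its commutator estimates. The decoupling of the energy follows from weak convergence alone.

\subsection{Nonlinear results}
Now let $d=3$ and consider
\begin{equation}\label{nlw}
u_{tt}-\Delta u+Vu=-u^5,\qquad \vec u(0)\in\HH:=H^1\times L^2(\Hp^3).
\end{equation}
The conserved energy is $\E=\int e\,dx$, where
\[
e=\tfrac12(u_t^2+|\nabla u|^2+Vu^2)+\tfrac16u^6 .
\]
Write $S(I)=L^5(I;L^{10}(\Hp^3))$. By a solution we mean one with $\vec u\in C(I;\HH)$ and $u\in S(I)$ on compact intervals $I$.

\begin{thm}\label{t:main}
Let $V\in C_0^\infty(\Hp^3)$ satisfy $V\ge0$ and $\p_rV\le0$, where $r$ is the distance to the origin. For all data in $\HH$, equation \eqref{nlw} has a unique global solution, and
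\begin{equation}\label{bound}
\|u\|_{S(\R)}\le\exp\big(C(1+\E)^9\big)
\end{equation}
with $C$ depending only on $V$. Moreover, there are finite energy solutions $u_L^\pm$ of $u_{tt}-\Delta u=0$ such that $\|\vec u(t)-\vec u_L^\pm(t)\|_\HH\to0$ as $t\to\pm\infty$.
\end{thm}

This contains \cite[Theorems 1.2 and 1.3]{LOS}, where the right side of \eqref{bound} is an unspecified function of $\E$.

Here is the argument. Choose times $t_0<\dots<t_N$ that divide the scattering norm into equal small portions. Fix one of them, $t_i$, and form the weight
\[
\Phi(x)=\int\coth\dd(x,y)\,e(t_i,y)\,dy ,
\]
where $\dd$ is the hyperbolic distance. The Morawetz identity bounds $\iint u^6\Phi$ in terms of the energy. The same weight controls the energy flux through light cones based at time $t_i$, and hence gives a pointwise bound for the Duhamel integral. Together these facts show that
\[
\sum_{j>i}\frac{t_j-t_{j-1}}{t_j-t_i}\lesssim(1+\E)^9,
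\]
and similarly in the backward direction. But for any $N+1$ points on a line there is an $i$ for which the two sums add up to at least $\frac12\log_2(N+1)$. This bounds $N$.

\begin{rem}
With $V=0$ and $\coth r$ replaced by $1/r$, the proof applies on $\R^3$, where the kernel $k_\tau$ in \eqref{kirch} is absent. It gives \eqref{bound} for data in $\dot H^1\times L^2(\R^3)$. The bound obtained by Tao \cite{Tao} is $C(1+\E)^{C\E^{105/2}}$.
\end{rem}

\subsection{History of the ideas}
Profile decompositions for waves go back to Bahouri and G\'erard \cite{BG}. The use of hyperbolic and Euclidean frames is due to Ionescu, Pausader and Staffilani \cite{IPS}, and we take the definition of the profiles from \cite{LOS}. The extraction in Section~\ref{s:BG} is the Hilbert space scheme of Schindler and Tintarev \cite{ST}. Lemma~\ref{l:sob} is a version of the refined Sobolev inequality that Palatucci and Pisante \cite{PP} used for the same purpose on $\R^d$; we prove it by Hedberg's method \cite{Hed}. The comparison with the free flow in Case~4 of Lemma~\ref{l:orth} follows \cite[Section 3.3]{LOS}.

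On $\R^3$, global existence for the quintic equation is due to Struwe \cite{Str}, Grillakis \cite{Gri}, and Shatah and Struwe \cite{SS}. Scattering with a bound depending only on the energy was established in \cite{BS,BG} and by Nakanishi \cite{Nak}. The proof in \cite{LOS} takes that theorem as input and then applies the method of Kenig and Merle \cite{KM} twice, first without the potential and then with it. The recent work of Lafontaine and Laurent \cite{LL} on obstacles also combines the Euclidean theorem with this method.

The closest precedent for our nonlinear argument is Tao's paper \cite{Tao}. We borrow two things from it: the estimate of the distant part of the Duhamel integral by the energy flux, and the removal of intervals on which the linear evolution is large. The subdivision of time, and counting arguments related to Lemma~\ref{l:count}, go back to Bourgain \cite{Bou}. Tao's proof also needs an inverse Sobolev theorem, decay of the potential energy in cones, and the removal of bubbles by induction on energy. We need none of these.

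Our multipliers are of Morawetz type \cite{Mor}; for hyperbolic space see \cite{IS,Shen}. Averaging the center against a conserved density is the idea behind the interaction Morawetz estimate of \cite{CKSTT}. Dodson \cite{Dod} averaged against $e(t,y)$ for the quintic wave equation, under additional a priori bounds in other Sobolev norms; see also \cite{DL}. The step that appears to be new is to freeze the density at one time and to use the resulting weight in the flux estimate as well. Frozen in this way, the density contributes no terms to the Morawetz identity through its time derivative.

\subsection{Outline of the paper}
Section~\ref{s:pre} collects preliminaries. Part~1, which consists of Sections~\ref{s:frames} and~\ref{s:BG}, proves Theorem~\ref{t:lin}. Part~2 proves Theorem~\ref{t:main} and can be read directly after Section~\ref{s:free}. It contains the local theory (Section~\ref{s:local}), the main argument (Section~\ref{s:main}), and the proofs of the two estimates on which that argument rests (Section~\ref{s:mor}).

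\section{Preliminaries}\label{s:pre}

\subsection{Notation and function spaces}
We write $\zero$ for the origin of $\Hp^d$, $B(x,\rho)$ for geodesic balls, and $\mathbb G$ for the connected isometry group. Put
\[
2^*=\tfrac{2d}{d-2},\qquad \Box=\p_t^2-\Delta,\qquad D=\sqrt{-\Delta},\qquad \|f\|_{W^{\sigma,q}}=\|D^\sigma f\|_{L^q}.
\]
For $1<q<\infty$ these are the usual Sobolev spaces, with the usual embedding and interpolation properties \cite{Stri,Tat}. In particular $\|f\|_{L^2}+\|f\|_{L^{2^*}}\lesssim\|\nabla f\|_{L^2}$. The energy space is $\HH=H^1\times L^2(\Hp^d)$, and $S_V(t)$ is the flow of \eqref{lin} on it. Implicit constants may depend on $d$, $V$ and the Lebesgue exponents.

\subsection{Estimates for free waves}\label{s:free}
Call $(p,q)$ \emph{admissible} if $2\le p\le\infty$ and $2<q<\infty$, or if $(p,q)=(\infty,2)$. Set
\[
\gamma=\gamma(p,q)=\max\Big\{\tfrac{d+1}2\big(\tfrac12-\tfrac1q\big),\ d\big(\tfrac12-\tfrac1q\big)-\tfrac1p\Big\}.
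\]
The following is due to Anker and Pierfelice \cite[Sections 4 and 5]{AP}; for $d=3$ see also Metcalfe and Taylor \cite{MT}.

\begin{prop}\label{p:free}
Let $d\ge3$.
\begin{enumerate}
\item If $2<q<\infty$ and $\eps=\frac12-\frac1q$, then the norm of $e^{itD}:W^{(d+1)\eps,q'}\to L^q$ is $O(|t|^{-(d-1)\eps})$ for $0<|t|\le1$ and $O(|t|^{-3/2})$ for $|t|\ge1$.
\item If $(p,q)$ and $(\tilde p,\tilde q)$ are admissible, $\tilde\gamma=\gamma(\tilde p,\tilde q)$, and $t_*$ lies in the interval $I$, then
\[
\|v\|_{L^p(I;W^{1-\gamma,q})}+\|v_t\|_{L^p(I;W^{-\gamma,q})}\lesssim\|\vec v(t_*)\|_\HH+\|\Box v\|_{L^{\tilde p'}(I;W^{\tilde\gamma,\tilde q'})}.
\]
\end{enumerate}
\end{prop}

\subsection{A refined Sobolev inequality}
Define
\[
\|f\|_\BB=\sup_{x\in\Hp^d,\ \la\ge1}\la\|f\|_{L^2(B(x,1/\la))}.
\]
H\"older's inequality gives $\|f\|_\BB\lesssim\|f\|_{L^{2^*}}$.

\begin{lem}\label{l:sob}
For $f\in H^1(\Hp^d)$ we have $\|f\|_{L^{2^*}}^{2^*}\lesssim\|f\|_\BB^{2^*-2}\|\nabla f\|_{L^2}^2$.
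\end{lem}

\begin{proof}
Let $\nu=\|f\|_\BB>0$. Let $A_\rho f(x)$ be the mean of $f$ over $B(x,\rho)$, and put $m=\sup_{\rho\le1}A_\rho|\nabla f|$. Balls of bounded radius are uniformly bi-Lipschitz to Euclidean balls, so $\|m\|_{L^2}\lesssim\|\nabla f\|_{L^2}$. Summing Poincar\'e's inequality over dyadic radii gives $|f-A_\rho f|\lesssim\rho m$ almost everywhere. Bounding $A_\rho f$ by Cauchy--Schwarz, we get
\[
|f(x)|\le C\rho\,m(x)+C\nu\rho^{-\frac{d-2}2},\qquad0<\rho\le1 .
\]
If $|f(x)|>2C\nu$, choose $\rho$ so that the last term equals $|f(x)|/2$. This yields $|f(x)|^{2^*}\lesssim\nu^{2^*-2}m(x)^2$. At all other points $|f|^{2^*}\lesssim\nu^{2^*-2}f^2$. Now integrate.
\end{proof}

\part{Profiles for linear waves}

\section{Frames, local compactness, and orthogonality}\label{s:frames}

In this part $V$ is real, and for some $c>0$ and all admissible $(p,q)$,
\begin{gather}
|V(x)|\lesssim e^{-c\,\dd(x,\zero)},\qquad -\Delta+V\ge c,\label{V1}\\
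\|S_V(t)f\|_{L^p(\R;W^{1-\gamma,q}\times W^{-\gamma,q})}\lesssim\|f\|_\HH .\label{V2}
\end{gather}
These follow at once from the hypotheses of \cite{LOS}. The local energy decay assumed there will not be needed. We give $\HH$ the equivalent norm $\|f\|_V^2=2E_V(f)$, for which $S_V(t)$ is unitary.

\subsection{Frames and profiles}
A \emph{parameter sequence} is a sequence $\OO=(t_n,h_n,\la_n)$ in $\R\times\mathbb G\times[1,\infty)$. Put $x_n=h_n\cdot\zero$ and
\[
\delta_n(\OO,\OO')=\frac{\la_n}{\la_n'}+\frac{\la_n'}{\la_n}+\la_n|t_n-t_n'|+\la_n\dd(x_n,x_n').
\]
We call $\OO$ and $\OO'$ \emph{equivalent} if $\delta_n$ is bounded, and \emph{orthogonal} if $\delta_n\to\infty$. The first is an equivalence relation.

\begin{defn}\label{d:frame}
A \emph{frame} is a parameter sequence of one of the three types below. To each we attach a model space $X$, a model potential $V_\infty$, and diffeomorphisms $\iota_n:X\to\Hp^d$.
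\begin{itemize}
\item \emph{Stationary}: $\la_n=1$ and $h_n=\mathrm{id}$. Take $X=\Hp^d$, $V_\infty=V$, $\iota_n=\mathrm{id}$.
\item \emph{Traveling}: $\la_n=1$ and $\dd(x_n,\zero)\to\infty$. Take $X=\Hp^d$, $V_\infty=0$, $\iota_n(z)=h_n\cdot z$.
\item \emph{Concentrating}: $\la_n\to\infty$. Take $X=\R^d$, $V_\infty=0$, $\iota_n(z)=h_n\cdot\exp_\zero(z/\la_n)$.
\end{itemize}
Let $\KK$ be the energy space of the model equation $(\Box_X+V_\infty)v=0$, with its conserved norm. Define $T_n,g_n:\KK\to\HH$ by
\[
(T_n\phi)\circ\iota_n=\big(\la_n^{\frac{d-2}2}Q_n\phi_0,\ \la_n^{\frac d2}Q_n\phi_1\big),\qquad g_n=S_V(-t_n)T_n .
\]
Here $Q_n$ is the identity for the first two types. For the third, $Q_n=\chi(\cdot/\sqrt{\la_n})\,e^{\Delta_{\R^d}/\la_n}$, where $\chi$ is a smooth radial cutoff equal to $1$ on $|z|\le1$ and $0$ on $|z|\ge2$. The \emph{profile} generated by $\phi\in\KK$ is the sequence of solutions $S_V(t)g_n\phi$.
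\end{defn}

These are the three kinds of profile in \cite[Section 4.1]{LOS}. After passing to a subsequence, every parameter sequence is equivalent to a frame.

The $Q_n$ are uniformly bounded on $\KK$ and converge strongly to the identity, and $\exp_\zero$ is bi-Lipschitz on $|z|\le2$. So the $T_n$ are uniformly bounded. For \emph{test data} $\phi\in C_0^\infty\times C_0^\infty$, omitting $Q_n$ changes $T_n\phi$ by $o(1)$ in $\HH$.

Pull back the hyperbolic metric by $\iota_n$ and multiply it by $\la_n^2$. The result converges to the metric of $X$ in $C^\infty_{\rm loc}$, and $\la_n^{-2}V\circ\iota_n\to V_\infty$ locally uniformly. Hence, first for test data and then by density,
\begin{equation}\label{iso}
\langle g_n\phi,g_n\psi\rangle_V\to\langle\phi,\psi\rangle_\KK\qquad(\phi,\psi\in\KK).
\end{equation}

\subsection{Local compactness}

\begin{lem}\label{l:loc}
Let $w_n$ be solutions of \eqref{lin} with bounded energy, and let $\OO$ be a frame such that $g_n^*\vec w_n(0)\rightharpoonup\phi$ in $\KK$. Then the rescaled waves
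\[
v_n(s,z)=\la_n^{-\frac{d-2}2}w_n\big(t_n+s/\la_n,\ \iota_n(z)\big)
\]
converge in $C_{\rm loc}(\R;L^2_{\rm loc}(X))$ to the solution $v$ of the model equation with data $\phi$, and $\vec v_n(0)\to\phi$ as distributions. For every parameter sequence $\OO'$ equivalent to $\OO$,
\begin{equation}\label{loc}
\limsup_n\la_n'\|w_n(t_n')\|_{L^2(B(x_n',1/\la_n'))}\lesssim\|v\|_{L^\infty_tL^{2^*}_x}\lesssim\|\phi\|_\KK,
\end{equation}
with constants independent of $\OO$ and $\OO'$.
\end{lem}

\begin{proof}
For compact $K\subset X$, the quantity
\[
\limsup_n\sup_s\big(\|v_n(s)\|_{L^{2^*}(K)}+\|\nabla_{s,z}v_n(s)\|_{L^2(K)}\big)
\]
is bounded independently of $K$. By the theorems of Rellich and Arzel\`a--Ascoli, every subsequence has a further subsequence that converges in $C_{\rm loc}(\R;L^2_{\rm loc})$. The limit $v$ has bounded energy, and it solves the model equation because the coefficients converge.

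By the equation, the pairings of $\p_sv_n$ with test functions are uniformly Lipschitz in $s$. So $\vec v_n(0)\rightharpoonup\vec v(0)$ locally in $H^1\times L^2$. For test data $\psi$ we then have
\[
\langle\vec v(0),\psi\rangle_\KK=\lim\langle\vec w_n(t_n),T_n\psi\rangle_V=\lim\langle g_n^*\vec w_n(0),\psi\rangle_\KK=\langle\phi,\psi\rangle_\KK .
\]
Thus $\vec v(0)=\phi$. This determines $v$, so the whole sequence converges.

For \eqref{loc}, put $\kappa_n=\la_n'/\la_n$, $s_n=\la_n(t_n'-t_n)$ and $K_n=\iota_n^{-1}B(x_n',1/\la_n')$. The numbers $\kappa_n^{\pm1}$ and $s_n$ are bounded. The sets $K_n$ lie in a fixed compact set, and $|K_n|\lesssim\kappa_n^{-d}$ for large $n$. The $n$th term on the left of \eqref{loc} is therefore
\[
\kappa_n\|v(s_n)\|_{L^2(K_n)}+o(1)\le\kappa_n|K_n|^{1/d}\|v(s_n)\|_{L^{2^*}}+o(1).\qedhere
\]
\end{proof}

\subsection{Orthogonality}

\begin{lem}\label{l:orth}
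If the frames $\OO$ and $\OO'$ are orthogonal, then $\langle g_n\phi,g_n'\psi\rangle_V\to0$ for all $\phi\in\KK$ and $\psi\in\KK'$.
\end{lem}

\begin{proof}
We may take $\phi,\psi$ to be test data and omit $Q_n$. Then $f_n=T_n\phi$ is supported in $B(x_n,C/\la_n)$, and
\[
|\nabla^kf_{n,0}|\lesssim\la_n^{\frac{d-2}2+k},\qquad|\nabla^kf_{n,1}|\lesssim\la_n^{\frac d2+k}.
\]
The same holds for $f_n'=T_n'\psi$ with primed parameters. With $s_n=t_n'-t_n$, we must show that $\langle S_V(s_n)f_n,f_n'\rangle_V\to0$. After passing to a subsequence, and exchanging the frames if necessary, we are in one of four cases.

\smallskip\noindent\emph{Case 1: $\la_n/\la_n'\to0$.} The generator $L(f_0,f_1)=(f_1,(\Delta-V)f_0)$ of $S_V$ is skew-adjoint and invertible. We have $\|Lf_n\|_V\lesssim\la_n$ and
\[
\|L^{-1}f_n'\|_V\lesssim\|f_{n,0}'\|_{L^2}+\|f_{n,1}'\|_{L^{2d/(d+2)}}\lesssim1/\la_n'.
\]
So the pairing is $O(\la_n/\la_n')$.

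\smallskip\noindent\emph{Case 2: $\la_n\simeq\la_n'$ and $\la_n|s_n|$ is bounded.} Then $\la_n\dd(x_n,x_n')\to\infty$. By finite speed of propagation the pairing vanishes for large $n$.

\smallskip\noindent\emph{Case 3: both frames are stationary and $|s_n|\to\infty$.} The function $s\mapsto\langle S_V(s)\phi,\psi\rangle_V$ is Lipschitz. It is square integrable by \eqref{V2} with $p=2$ and $q$ close to $2$. Hence it tends to zero at infinity.

\smallskip\noindent\emph{Case 4: $\la_n\simeq\la_n'$, $\la_n|s_n|\to\infty$, and $\OO$ is not stationary.} Choose $\eps=\frac12-\frac1q>0$ so small that $\sigma=(d+1)\eps<1$ and $V\in L^{1/\eps}$. Put $\beta=(d-1)\eps$ and $\omega(t)=\min(|t|^{-\beta},|t|^{-3/2})$, so that $\omega\in L^1(\R)$. For $k=0,1$,
\[
\|f_n\|_{W^{\sigma+k,q'}\times W^{\sigma+k-1,q'}}\lesssim\la_n^{\eps-1+k}.
\]
For the nonnegative orders this follows by interpolation between $L^{q'}$ and $W^{2,q'}$. For the order $\sigma-1$ use $L^b\subset W^{\sigma-1,q'}$ with $d/b=d/2+1-\eps$. By Proposition~\ref{p:free}(1), the free wave $\vec v_n=S_0(t)f_n$ satisfies
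\[
\|v_n(t)\|_{L^q}+\la_n^{-1}\|\p_tv_n(t)\|_{L^q}\lesssim\la_n^{\eps-1}\omega(t).
\]
Since $\|(V-\Delta)f'_{n,0}\|_{L^{q'}}+\la_n\|f'_{n,1}\|_{L^{q'}}\lesssim\la_n^{1-d\eps}$, we obtain
\[
|\langle\vec v_n(s_n),f_n'\rangle_V|\lesssim(\la_n|s_n|)^{-\beta}\to0 .
\]

It remains to compare the two flows. Duhamel's formula gives
\[
\sup_t\|S_V(t)f_n-\vec v_n(t)\|_V\le\int_\R\|Vv_n(t)\|_{L^2}\,dt,
\]
and the integrand is $O(\la_n^{\eps-1}\omega(t))$. If $\OO$ is concentrating, the integral therefore tends to zero. If $\OO$ is traveling, $v_n(t)$ is a fixed $L^2$ function translated to infinity. Then the integrand tends to zero for each $t$, and dominated convergence applies.
\end{proof}

\section{The linear profile decomposition}\label{s:BG}

\subsection{Precise statement}
We measure the errors in $L^p_tW^{\sigma,q}_x$, where
\begin{equation}\label{range}
\begin{gathered}
2<p\le\infty,\qquad2<q<\infty,\qquad\sigma\le1-\gamma(p,q),\\
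\text{the last inequality being strict if }\tfrac2p+\tfrac{d-1}q\ge\tfrac{d-1}2 .
\end{gathered}
\end{equation}
In the region where strictness is required, $\gamma<\frac{d+1}{2(d-1)}\le1$. So \eqref{range} allows $\sigma=0$ whenever $\gamma\le1$, which covers every norm in Theorem~\ref{t:lin}. The restriction $p>2$ is also made in \cite[Theorem 4.2]{LOS}.

\begin{thm}\label{t:BG}
Assume \eqref{V1}--\eqref{V2}, and let $u_n$ be solutions of \eqref{lin} with bounded energy. After passing to a subsequence, there are finitely or countably many frames $\OO^j$ and data $\phi^j\in\KK^j$ such that
\[
\vec U_n^j(t)=S_V(t)g_{n,j}\phi^j,\qquad\vec w_n^J=\vec u_n-\sum_{j<J}\vec U_n^j
\]
have the following properties.
\begin{enumerate}
\item For all exponents in \eqref{range}, $\lim_{J\to\infty}\limsup_n\|w_n^J\|_{L^p(\R;W^{\sigma,q})}=0$.
\item For $j\ne k$, either $\la_{n,j}/\la_{n,k}+\la_{n,k}/\la_{n,j}\to\infty$, or $\la_{n,j}\simeq\la_{n,k}$ and
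\[
\la_{n,j}|t_{n,j}-t_{n,k}|+\la_{n,j}\dd(x_{n,j},x_{n,k})\to\infty .
\]
\item For $j<J$, $g_{n,j}^*\vec w_n^J(0)\rightharpoonup0$ and $g_{n,j}^*\vec u_n(0)\rightharpoonup\phi^j$.
\item For each $J$, $E_V(\vec u_n)=\sum_{j<J}E_V(\vec U_n^j)+E_V(\vec w_n^J)+o(1)$ as $n\to\infty$.
\end{enumerate}
\end{thm}

By Lemma~\ref{l:loc}, part (3) says that in the frame $\OO^j$ the rescaled Cauchy data of $w_n^J$ and $u_n$ tend weakly to $0$ and $\phi^j$. This is the form used in \cite{LOS}. The statement there also bounds $\la^{-(d-2)/2}\|P_\la w_n^J\|_{L^\infty_{t,x}}$ for $\la\ge1$, where $P_\la=2\la^{-4}\Delta^2e^{\Delta/\la^2}$. By the standard heat kernel bounds this quantity is $O(\|w_n^J\|_{L^\infty_tL^{2^*}_x})$, so it is covered by (1).

\subsection{Extraction of the profiles}

\begin{proof}[Proof of Theorem~\ref{t:BG}]
Start with $w_n^1=u_n$. Suppose that we have found pairwise orthogonal frames $\OO^j$ and data $\phi^j$ for $j<J$, with $g_{n,j}^*\vec w_n^J(0)\rightharpoonup0$. Put
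\[
\nu_J=\limsup_n\sup_t\|w_n^J(t)\|_\BB .
\]
If $\nu_J=0$, stop. Otherwise, pass to a subsequence and choose a parameter sequence $\OO'$ with
\begin{equation}\label{big}
\la_n'\|w_n^J(t_n')\|_{L^2(B(x_n',1/\la_n'))}\ge\nu_J/2\quad\text{for all }n.
\end{equation}
Along a further subsequence, $\OO'$ is equivalent to a frame $\OO^J$, the ratios $\la_{n,J}/\la_{n,j}$ converge in $[0,\infty]$, and $g_{n,J}^*\vec w_n^J(0)$ has a weak limit $\phi^J$. By \eqref{loc}, $\|\phi^J\|\gtrsim\nu_J$.

The frame $\OO^J$ is orthogonal to each earlier $\OO^j$. If it were not, $\OO'$ would be equivalent to $\OO^j$ along a subsequence, and \eqref{loc} with $\phi=0$ would contradict \eqref{big}.

Now $\vec w_n^{J+1}(0)=\vec w_n^J(0)-g_{n,J}\phi^J$. We have $g_{n,j}^*\vec w_n^{J+1}(0)\rightharpoonup0$, by Lemma~\ref{l:orth} for $j<J$ and by \eqref{iso} for $j=J$. So the induction continues. The case $j=J$ also gives
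\[
\|\vec w_n^J(0)\|_V^2=\|g_{n,J}\phi^J\|_V^2+\|\vec w_n^{J+1}(0)\|_V^2+o(1).
\]
Pass to a diagonal subsequence. Then (2) and (4) hold, and so does the first half of (3). The second half follows from \eqref{iso} and Lemma~\ref{l:orth}.

By (4) and \eqref{iso}, $\sum\nu_J^2\lesssim\sum\|\phi^J\|^2<\infty$, and $\limsup_nE_V(\vec w_n^J)$ is bounded uniformly in $J$. Lemma~\ref{l:sob} now gives (1) for $(p,q,\sigma)=(\infty,2^*,0)$.

For other exponents, extend the segment from $(0,1/2^*,0)$ to $(1/p,1/q,\sigma)$ slightly beyond its endpoint. The new endpoint still satisfies \eqref{range}. This is clear if $\sigma<1-\gamma$. If $\sigma=1-\gamma$, then near $(1/p,1/q)$ the function $1-\gamma$ equals $1-\frac d2+\frac dq+\frac1p$, which is affine and vanishes at $(0,1/2^*)$. The norm at the new endpoint is bounded by \eqref{V2}, and interpolation proves (1).
\end{proof}

\begin{rem}
The printed statement of \cite[Theorem 4.2]{LOS} also admits $\sigma=1-\gamma$ on the line $\frac2p+\frac{d-1}q=\frac{d-1}2$. We have left this case out because it fails, even for $V=0$. On that line $0<\sigma<1$, and interpolation gives $\|f-A_\rho f\|_{L^q}\lesssim\rho^\sigma\|f\|_{W^{\sigma,q}}$ for $\rho\le1$.

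Take Knapp's example on $\R^d$, with frequencies of size one in a sector of angle $\theta$. After approximation it gives test data $\phi^\theta$ of unit energy whose evolutions satisfy
\[
\|v^\theta-A_1v^\theta\|_{L^p_tL^q_x}\gtrsim1,\qquad\|v^\theta\|_{L^\infty_tL^{2^*}_x}\to0\quad\text{as }\theta\to0 .
\]
Let $U_n$ be the profile generated by $\phi^\theta$ in a concentrating frame. Lemma~\ref{l:loc} and Fatou's lemma, with $\rho=1/\la_n$, give $\liminf_n\|U_n\|_{L^p_tW^{\sigma,q}_x}\gtrsim1$. On the other hand, \eqref{loc} for equivalent parameters, together with Lemma~\ref{l:orth} for orthogonal ones, gives $\limsup_n\sup_t\|U_n(t)\|_\BB\lesssim\|v^\theta\|_{L^\infty_tL^{2^*}_x}$. A diagonal sequence thus has no nonzero profile, yet it does not tend to zero in $L^p_tW^{\sigma,q}_x$.
\end{rem}

\part{Scattering for the energy critical equation}

\section{Local Cauchy theory}\label{s:local}

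From now on $d=3$ and $V$ is as in Theorem~\ref{t:main}. We have $\gamma(5,10)=\gamma(4,12)=1$ and $\gamma(2,4)=\frac12$. So Proposition~\ref{p:free}(2) shows that, if $\Box v=F_1+F_2$ on $I\ni t_*$, then
\begin{multline}\label{str}
\|\vec v\|_{L^\infty(I;\HH)}+\|v\|_{S(I)}+\|v\|_{L^4(I;L^{12})}\\
\le C_0\big(\|\vec v(t_*)\|_\HH+\|F_1\|_{L^1(I;L^2)}+\|F_2\|_{L^2(I;W^{1,4/3})}\big).
\end{multline}

\begin{prop}\label{p:local}
All data in $\HH$ have a unique maximal solution of \eqref{nlw}, and its energy is conserved. The $S$ norm is infinite near any finite endpoint of the interval of existence. On compact subintervals $I$, the solution depends continuously on the data in $C(I;\HH)\cap S(I)$. Test data give smooth solutions with compact spatial support on each such $I$.
\end{prop}

\begin{proof}
This is the usual contraction argument, based on \eqref{str} and
\begin{gather*}
\|u^5-v^5\|_{L^1L^2}\lesssim(\|u\|_S^4+\|v\|_S^4)\|u-v\|_S,\\
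\|Vu\|_{L^1(I;L^2)}\lesssim|I|\,\|\vec u\|_{L^\infty(I;\HH)}.
\end{gather*}
The estimate $\|\nabla(u^5)\|_{L^1L^2}\lesssim\|u\|_{L^4L^{12}}^4\|u\|_{L^\infty H^2}$ propagates $H^2\times H^1$ regularity. Such solutions are bounded, so higher regularity persists as well. Finite speed of propagation controls the support. Conservation of energy passes from smooth solutions to general ones by continuity.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Until Section~\ref{s:end}, $u$ is a smooth solution with compact spatial support on a compact interval $I$, and $E=1+\E$.

\subsection{Two a priori estimates}
For a fixed time $t_*\in I$, define
\[
\Phi(x)=\int_{\Hp^3}\coth\dd(x,y)\,e(t_*,y)\,dy .
\]
The next two lemmas are proved in Section~\ref{s:mor}.

\begin{lem}[Morawetz estimates]\label{l:mor}
We have
\[
\|Vu\|_{L^2(I;W^{1,4/3})}\lesssim E^{1/2},\qquad\int_I\int_{\Hp^3}u^6\,\Phi\,dx\,dt\lesssim E^2 .
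\]
\end{lem}

\begin{lem}[Flux estimate]\label{l:flux}
For times $t_*\le b<t$ in $I$, the function
\[
w(t)=\int_{t_*}^b\frac{\sin((t-s)D)}D\,u^5(s)\,ds
\]
satisfies $|w(t,x)|^2\lesssim E^{2/3}\,\dfrac{t-t_*}{t-b}\,\Phi(x)$.
\end{lem}

\subsection{Counting the intervals}
Fix $\eta\in(0,1)$ with $2C_0\eta^5\le\eta/8$. Choose points $t_0<\dots<t_N$ in $I$, with $t_0=\min I$ and $N\ge0$ as large as possible, such that
\[
\|u\|_{S(I_j)}=\eta,\qquad I_j=[t_{j-1},t_j],\quad1\le j\le N.
\]
Then $\|u\|_{S(I)}^5\le(N+1)\eta^5$, so our task is to bound $N$. For $0\le i\le N$ put
\[
\Sigma_i=\sum_{j=1}^N\frac{t_j-t_{j-1}}{\max\{|t_j-t_i|,\ |t_{j-1}-t_i|\}} .
\]
Each term of this sum is at most $1$.

\begin{prop}\label{p:key}
For every $i$ we have $\Sigma_i\lesssim E^9$.
\end{prop}

\begin{proof}
By time reversal it suffices to estimate the terms with $j>i$. We may discard the term $j=N$. Take $t_*=t_i$, and let $\ell$ solve $\Box\ell=-Vu$ with $\vec\ell(t_i)=\vec u(t_i)$. By \eqref{str} and Lemma~\ref{l:mor},
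\[
\|\ell\|_{S(I)}\lesssim E^{1/2},\qquad\|u\|_{L^4(I_j;L^{12})}\lesssim E^{1/2}\quad(1\le j\le N).
\]
In particular, only $O(E^{5/2})$ indices $j$ have $\|\ell\|_{S(I_{j+1})}>\eta/8$. We discard these too.

Let $j$ be one of the remaining indices, and let $w$ be as in Lemma~\ref{l:flux} with $b=t_{j-1}$. For $t\in I_{j+1}$, Duhamel's formula reads
\[
u(t)+w(t)=\ell(t)-\int_{t_{j-1}}^t\frac{\sin((t-s)D)}D\,u^5(s)\,ds .
\]
By \eqref{str}, the integral has $S(I_{j+1})$ norm at most $2C_0\eta^5\le\eta/8$. Hence $\|u+w\|_{S(I_{j+1})}\le\eta/4$.

Let $\Omega$ be the subset of $I_{j+1}\times\Hp^3$ on which $|u|\le2|w|$. Outside $\Omega$ we have $|u|\le2|u+w|$, so $\|u\mathbf 1_\Omega\|_{S(I_{j+1})}\ge\eta/2$. H\"older's inequality gives
\[
(\eta/2)^5\le\|u\mathbf 1_\Omega\|_{L^8_{t,x}}^2\|u\|_{L^4(I_{j+1};L^{12})}^3\lesssim E^{3/2}\Big(\int_{I_{j+1}}\!\int u^6w^2\Big)^{1/4}.
\]
The ratio $(t-t_i)/(t-t_{j-1})$ is nonincreasing on $I_{j+1}$. Therefore Lemma~\ref{l:flux} yields
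\[
E^{-6}\lesssim\int_{I_{j+1}}\!\int u^6w^2\lesssim E^{2/3}\,\frac{t_j-t_i}{t_j-t_{j-1}}\int_{I_{j+1}}\!\int u^6\,\Phi .
\]
The weight $\Phi$ does not depend on $j$. Summing over the remaining indices and using Lemma~\ref{l:mor}, we find
\[
\sum_j\frac{t_j-t_{j-1}}{t_j-t_i}\lesssim E^{20/3}\int_I\int u^6\,\Phi\lesssim E^{26/3}\le E^9 .\qedhere
\]
\end{proof}

\begin{lem}\label{l:count}
For any real numbers $t_0<\dots<t_N$, we have $\max_i\Sigma_i\ge\frac12\log_2(N+1)$.
\end{lem}

\begin{proof}
We induct on $N$, the case $N=0$ being trivial. One of the two closed halves of $[t_0,t_N]$ contains at least $(N+1)/2$ of the points, and it does not contain them all. Call these points $t_k,\dots,t_l$. By induction there is an $i\in[k,l]$ for which the intervals inside $[t_k,t_l]$ contribute at least $\frac12\log_2\frac{N+1}2$ to $\Sigma_i$. The other intervals have total length at least $(t_N-t_0)/2$, and all denominators are at most $t_N-t_0$. So they contribute at least $\frac12$ more.
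\end{proof}

Proposition~\ref{p:key} and Lemma~\ref{l:count} give $\log_2(N+1)\lesssim E^9$. Thus
\begin{equation}\label{apriori}
\|u\|_{S(I)}\le\exp(CE^9).
\end{equation}

\subsection{Global existence and scattering}\label{s:end}
Let $u$ be the maximal solution with arbitrary data in $\HH$, and approximate these by test data. By Proposition~\ref{p:local}, both \eqref{apriori} and the first estimate of Lemma~\ref{l:mor} hold for $u$ on every compact interval of existence. The blow-up criterion then shows that $u$ is global. Hence \eqref{bound} holds, and $Vu\in L^2(\R;W^{1,4/3})$.

For $t<t'$, estimate \eqref{str} gives
\[
\|S_0(-t')\vec u(t')-S_0(-t)\vec u(t)\|_\HH\lesssim\|u\|_{S([t,t'])}^5+\|Vu\|_{L^2([t,t'];W^{1,4/3})}.
\]
The right side tends to zero as $t,t'\to+\infty$, and also as $t,t'\to-\infty$. So $S_0(-t)\vec u(t)$ converges in $\HH$ in each time direction, and the limits are the data of $u_L^\pm$. This proves Theorem~\ref{t:main}, given Lemmas~\ref{l:mor} and~\ref{l:flux}.\qed

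\section{Morawetz and flux estimates}\label{s:mor}

\begin{proof}[Proof of Lemma~\ref{l:mor}]
For a smooth function $a$ on $\Hp^3$, set
\[
M(t)=-\int u_t\big(\nabla a\cdot\nabla u+\tfrac12u\,\Delta a\big)\,dx .
\]
The operator $\nabla a\cdot\nabla+\frac12\Delta a$ is skew-adjoint. Using \eqref{nlw} and integrating by parts, we get
\begin{equation}\label{mid}
M'(t)=\int\Big(\nabla^2a(\nabla u,\nabla u)-\tfrac14u^2\Delta^2a+\tfrac13u^6\Delta a-\tfrac12u^2\,\nabla a\cdot\nabla V\Big)dx .
\end{equation}

First take $a=\log\cosh r$, where $r=\dd(x,\zero)$. Its Hessian has eigenvalues $\sech^2r,1,1$, and
\[
\p_ra=\tanh r,\qquad\Delta a=2+\sech^2r,\qquad\Delta^2a=-6\sech^4r .
\]
Thus $|M|\lesssim E$. Since $\p_rV\le0$, all four terms in \eqref{mid} are nonnegative. Integrating in time and keeping the first two, we obtain
\begin{equation}\label{led}
\int_I\int_{\operatorname{supp}V}(|\nabla u|^2+u^2)\,dx\,dt\lesssim E .
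\end{equation}
As $V\in C_0^\infty$, this implies the first estimate of the lemma.

Next take $a(x)=\int\dd(x,y)\,e(t_*,y)\,dy$, which is smooth because $e(t_*)\in C_0^\infty$. For fixed $y$, the function $\rho=\dd(\cdot,y)$ is convex and satisfies
\[
|\nabla\rho|=1,\qquad\Delta\rho=2\coth\rho,\qquad\Delta\coth\rho=-4\pi\delta_y .
\]
Consequently
\[
|\nabla a|\le E,\qquad\nabla^2a\ge0,\qquad\Delta a=2\Phi,\qquad\Delta^2a=-8\pi e(t_*)\le0 .
\]
The identity $\operatorname{div}(\coth\rho\,\nabla\rho)=1+\coth^2\rho$ gives Hardy's inequality $\|u\coth\rho\|_{L^2}\le2\|\nabla u\|_{L^2}$. By Minkowski's inequality, $\|u\Phi\|_{L^2}\le2E\|\nabla u\|_{L^2}$, and so $|M|\lesssim E^2$. Now \eqref{mid} and \eqref{led} yield
\[
\tfrac23\int_I\int u^6\,\Phi\le2\sup_I|M|+\tfrac E2\int_I\int|\nabla V|\,u^2\lesssim E^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:flux}]
\emph{Step 1: the fundamental solution.} For $\tau>0$ and smooth $f$ we have the classical formula
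\begin{equation}\label{kirch}
\frac{\sin(\tau D)}Df(x)=\frac1{4\pi\sinh\tau}\int_{\p B(x,\tau)}f\,d\mu-\int_{B(x,\tau)}k_\tau(\dd(x,y))f(y)\,dy .
\end{equation}
Here $d\mu$ is surface measure and, with $J_0,J_1$ the Bessel functions,
\[
k_\tau(\rho)=\frac{\rho}{4\pi\sinh\rho}\,\frac{J_1(\sqrt{\tau^2-\rho^2})}{\sqrt{\tau^2-\rho^2}} .
\]
To verify it, take the mean of the left side over the sphere of radius $r$ about $x$, multiply by $\sinh r$, and extend the result as an odd function $v(\tau,r)$ of $r$. Then $v_{\tau\tau}-v_{rr}+v=0$ with data $(0,h)$, where $h$ is obtained from $f$ in the same way. Hence
\[
v(\tau,r)=\frac12\int_{-\tau}^\tau J_0(\sqrt{\tau^2-\rho^2})\,h(r+\rho)\,d\rho .
\]
Computing $v_r(\tau,0)$ and integrating by parts gives \eqref{kirch}.

We have $|J_1(z)/z|\lesssim(1+z)^{-3/2}$ for $z\ge0$, and $\tau\le(1+\rho)(1+\sqrt{\tau^2-\rho^2})$. Thus $|k_\tau(\rho)|\lesssim\tau^{-3/2}\rho(1+\rho)^{3/2}/\sinh\rho$, and
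\begin{equation}\label{tail}
\|k_\tau\|_{L^6(B(x,\tau))}\lesssim\tau^{-3/2}.
\end{equation}

\smallskip\noindent\emph{Step 2: the energy in a cone.} Fix $(t,x)$ and put $m=\int_{B(x,t-t_*)}e(t_*,y)\,dy$. Clearly $m\le E$. Since $\coth\rho\ge1/\rho$, we also have $m\le(t-t_*)\Phi(x)$. Therefore
\begin{equation}\label{m}
m^{5/3}\le E^{2/3}(t-t_*)\Phi(x).
\end{equation}
From $\p_te=\operatorname{div}(u_t\nabla u)$ and $e-|u_t||\nabla u|\ge u^6/6$ we get
\[
\frac d{ds}\int_{B(x,t-s)}e(s)\,dy\le-\frac16\int_{\p B(x,t-s)}u^6(s)\,d\mu .
\]
It follows that, for $0<\tau\le t-t_*$,
\begin{equation}\label{cone}
\int_{B(x,\tau)}u^6(t-\tau)\,dy\le6m,\qquad\int_0^{t-t_*}\!\!\int_{\p B(x,\tau)}u^6(t-\tau)\,d\mu\,d\tau\le6m .
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.} Insert \eqref{kirch} in the definition of $w$, where $\tau=t-s\ge t-b$. Apply H\"older's inequality on the cone to the first term, and on each ball to the second. The sphere $\p B(x,\tau)$ has area $4\pi\sinh^2\tau$. So \eqref{tail} and \eqref{cone} give
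\[
|w(t,x)|\lesssim m^{5/6}\Big(\int_{t-b}^\infty\frac{d\tau}{\sinh^4\tau}\Big)^{1/6}+m^{5/6}\int_{t-b}^\infty\frac{d\tau}{\tau^{3/2}}\lesssim\frac{m^{5/6}}{(t-b)^{1/2}} .
\]
Squaring and using \eqref{m} completes the proof.
\end{proof}

\end{document}
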